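\documentclass[twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ra}{\rightarrow}

\begin{document}
\title{Fano structures on moduli of parabolic bundles over the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Fano manifold symplectically deformation equivalent to the moduli
space of rank two parabolic bundles on $\PP^1$ with weights $(0,1/2)$
at an odd number of points is again such a moduli space.
\end{abstract}

\maketitle

This note solves the global rigidity problem for two classical series
of Fano manifolds: moduli of rank two parabolic bundles on the
projective line, and moduli of ordered points on it. The problem is to
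find all Fano manifolds which are deformations, not necessarily small,
of a given one or, more generally, which have the same symplectic
deformation type.

The ground field is $\mathbb C$. Two projective manifolds are {\sl
symplectically deformation equivalent} if, after they are identified by
a diffeomorphism, their K\"ahler forms can be joined by a path of
symplectic forms.

Fix an even number $n\geq 4$. For distinct points
$x=(x_1,\dots,x_{n+3})$ of $\PP^1$ let $\cN(x)$ be the moduli space of
stable parabolic bundles of rank two and degree zero with weights
$(0,1/2)$ at every $x_i$. This is a Fano $n$-fold of Picard number
$n+4$. By \cite{MS} its underlying manifold is the space of conjugacy
classes of $(n+3)$-tuples of traceless matrices in $SU(2)$ with product
one. By \cite{Ca} it is also the variety of $(n/2-1)$-planes in a smooth
intersection of two quadrics in $\PP^{n+2}$. Let $\cQ$ be the GIT
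quotient of $(\PP^1)^{n+3}$ by $PGL(2)$ for the symmetric linearization,
also known as the space of equilateral polygons in $\R^3$. This is a
Fano $n$-fold of Picard number $n+3$.

\begin{theorem}\label{Main}
Let $Y$ be a Fano manifold. If $Y$ is symplectically deformation
equivalent to $\cN(x)$ then $Y\cong\cN(x')$ for some distinct points
$x'_1,\dots,x'_{n+3}$ of $\PP^1$. If $Y$ is symplectically deformation
equivalent to $\cQ$ then $Y\cong\cQ$.
\end{theorem}

In particular, this describes all complex structures compatible with an
anticanonical K\"ahler form of $\cN(x)$ or $\cQ$, since any such
structure is Fano. The models for such a statement are the theorems of
Hirzebruch and Kodaira on $\PP^n$, \cite{HK}, and of Hwang and Mok on
Hermitian symmetric spaces, \cite{HM}; see also \cite{Cho}, where two
toric Fano structures are compared. For the present manifolds the
earlier results known to me concern small deformations: see \cite{Bo}
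for varieties of linear spaces in complete intersections and
\cite{BBFPR} for quiver moduli, of which $\cQ$ is an example.

Theorem \ref{Main} will follow from a general statement, which allows
one to run the same minimal model program on two manifolds, flips
included. To formulate it we need three definitions. In these, and in
Theorem \ref{Flip}, manifolds are projective and rationally connected,
of dimension $n\geq 4$, with $H_2(\cdot,\Z)$ torsion free. The last two
conditions on the manifold are birationally invariant, and $H^2(\cdot,\Z)$ is
the Picard group.

An {\sl equivalence} of $X$ and $Y$ is an isomorphism of graded rings
$H^*(X,\Q)\cong H^*(Y,\Q)$ which respects integration, the lattices
$H^2(\cdot,\Z)$, Chern classes, and all descendant Gromov--Witten
invariants. We use it to identify homology and cohomology of $X$ and
$Y$, and write $K$ for the common canonical class. A symplectic
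deformation equivalence induces an equivalence, see \cite{LT},
\cite{Si}.

A class $L\in H^2(X,\R)$ is {\sl general} if $L\cdot\beta\neq0$ for
every nonzero $\beta\in H_2(X,\Q)$ with $K\cdot\beta=0$. For $L$ general
and ample put $\lambda_X(L)=\sup\{t: L+tK\ \hbox{is ample}\}$. The
rational classes orthogonal to $L+\lambda_X(L)K$ span at most a line. So,
by the cone and contraction theorems, $L+\lambda_X(L)K$ is the pull-back
of an ample class by the contraction of a single $K$-negative extremal
ray. We call this the {\sl contraction defined by $L$}.

The contraction $X\ra\bar X$ of a $K$-negative extremal ray is {\sl
standard} if its exceptional locus is $P\cong\PP^k$, with normal bundle
$\cO(-1)^{\oplus s}$ where $s=n-k\geq1$, and the class $\gamma$ of a line
in $P$ is primitive in $H_2(X,\Z)$. Since $-K\cdot\gamma=k+1-s$, we have
$s\leq k$, and so $k\geq2$. The blow-up $\tilde X$ of $X$ along $P$ has
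exceptional divisor $E=\PP^k\times\PP^{s-1}$, and contracting $E$ to
$\PP^{s-1}$ gives a projective manifold $X^+$. For $s\geq2$ this is the
flip. For $s=1$ we have $X^+=\bar X$ and $X$ is the blow-up of a point
of $X^+$. The {\sl transform} $\alpha^+$ of a divisor class $\alpha$ is
the class on $X^+$ whose pull-back to $\tilde X$ is
$\alpha+(\alpha\cdot\gamma)E$; thus $K^+=K_{X^+}$. If the contraction is
defined by $L$ then $(L+tK)^+$ is general and ample for $t$ slightly
larger than $\lambda_X(L)$.

\begin{theorem}\label{Flip}
Let $X$ and $Y$ be equivalent and let $L$ be a general class which is
ample on both. Then $\lambda_X(L)=\lambda_Y(L)$. If the contraction of
$X$ defined by $L$ is standard then so is that of $Y$, with the same
classes of the exceptional locus and of a line in it. In this case $X^+$
and $Y^+$ are equivalent, compatibly with transforms of divisor classes.
\end{theorem}

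For fibers of a smooth family the first assertion is Wi\'sniewski's
theorem on nef values, \cite{W1}. We use his method of confronting the
Hard Lefschetz Theorem with the dimension of families of rational
curves; see also \cite{dCM}. Detecting extremal rays by Gromov--Witten
invariants goes back to Ruan, \cite{Ru}. As for the second assertion,
Kawamata described the exceptional locus and its normal bundle for all
small contractions of smooth fourfolds, \cite{Ka1}. In higher dimensions
H\"oring and Novelli, \cite{HN}, used \cite{CMSB} to study normalized
fibers of contractions of maximal length, and we do the same. The main
point below is to show that the normalization map is an embedding with
the expected normal bundle.

We first derive Theorem \ref{Main} from Theorem \ref{Flip}. Let $B$ be
the blow-up of $\PP^n$ in $r$ points, $r=n+3$ or $r=n+2$, no $n+1$ of
which lie on a hyperplane. Let $H$ and $E_1,\dots,E_r$ be the hyperplane
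class and the exceptional divisors. We need the following known facts.
For $r=n+3$ see \cite{Ba}, \cite{Mu} and \cite{AC}; for $r=n+2$ see
\cite{Kap} and \cite{CT}; for the wall crossings see \cite{BH} and
\cite{Th}.

\begin{enumerate}
\item[(a)] $B$ is a Mori dream space and it is isomorphic in codimension
one to a Fano manifold $X$. If $r=n+3$ then $X=\cN(x)$, where $x$ is the
configuration of the $r$ points on the rational normal curve through
them. If $r=n+2$ then $X=\cQ$.
\item[(b)] The chambers of the movable cone of $B$ correspond to smooth
moduli spaces of parabolic bundles with various weights, respectively to
smooth GIT quotients of $(\PP^1)^{n+3}$. The contraction given by a wall
between two such chambers has exceptional locus a single $\PP^k$, with
normal bundle $\cO(-1)^{\oplus(n-k)}$.
\item[(c)] The transforms in $X$ of the $E_i$ and of the hyperplanes
through $n$ of the points all lie in one orbit of ${\rm Aut}(X)$. They
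are moved to one another by elementary transformations of parabolic
bundles if $r=n+3$, and by permutations of the factors of
$(\PP^1)^{n+3}$ if $r=n+2$.
\end{enumerate}

In (b) the class of a line in $\PP^k$ is primitive. Indeed, $\PP^k$
parametrizes the extensions $V$ of one fixed parabolic line bundle by
another, so the line bundle ${\rm Hom}(F_1,V_{x_1}/F_1)$, where $F_1$ is
the parabolic line at $x_1$, restricts to $\cO(\pm1)$ on it. For the GIT
quotients the same holds for the line bundle which descends from the
tangent bundle of the first factor.

Now let $X$ be as in (a) and let $Y$ be a Fano manifold symplectically
deformation equivalent to it. Since $X$ is rational, $H_2(X,\Z)=H_2(Y,\Z)$
has no torsion, and $X$ and $Y$ are equivalent. Choose a general class
$A=H-\sum\epsilon_iE_i$ with $0<\epsilon_1<\dots<\epsilon_r\ll1$. It is
ample on $B$, and we view it as a class on $X$. As in \cite{W2}, we get a
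common polarization by moving slightly away from $-K$: for small
$\delta>0$ the class $L=-K+\delta A$ is general and ample on $X$ and on
$Y$.

Let us follow the classes $L+tK$ on $X$ as $t$ grows. For $t\leq1$ they
stay in the interior of the movable cone, and $L+K=\delta A$. So by (b)
the program first leads from $X$ to $B$ by flips of standard
contractions. For $t>1$ it contracts $E_1,\dots,E_r$, one after another,
and arrives at $\PP^n$. We apply Theorem \ref{Flip} at every step. It
follows that a sequence of flips leads from $Y$ to a manifold $B'$, and
that $r$ blow-downs to smooth points lead from $B'$ to a manifold $Y'$,
on which $H$ is an ample integral class and $-K=(n+1)H$. By the theorem
of Kobayashi and Ochiai, \cite{KO}, $Y'\cong\PP^n$. Thus $B'$ is the
blow-up of $\PP^n$ in $r$ points, possibly infinitely near, and the $E_i$
are the classes of the total transforms of its exceptional divisors.

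By (c) the classes $E_i$ and $H-\sum_{i\in I}E_i$, with $|I|=n$, all have
the same degree with respect to $(-K)^{n-1}$ on $X$, hence also on $Y$.
Therefore the nonzero classes
$$E_i-E_j\quad(i\neq j),\qquad H-\sum_{i\in J}E_i\quad(|J|=n+1)$$
have degree zero. As $-K_Y$ is ample, none of them is effective on $Y$,
and so none is effective on $B'$. This means that the $r$ points are
distinct points of $\PP^n$ and that no $n+1$ of them lie on a hyperplane.
Hence (a) applies to $B'$. Two Fano manifolds isomorphic in codimension
one have the same anticanonical ring, so $Y$ is the Fano manifold
attached to $B'$ in (a). Theorem \ref{Main} follows.

\medskip
We turn to Theorem \ref{Flip}, and begin with a dimension count. For the
contraction $f:V\ra\bar V$ of a $K$-negative extremal ray on an $n$-fold
put
$$d(f)=\max\{2\dim Z-\dim f(Z):\ Z\subset V\ \hbox{irreducible and closed}\}.$$
Let $M'$ be an irreducible component of the space of rational curves on
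$V$ whose members are contracted by $f$. Let $\beta$ be their class, $Z$
the closure of their union, and $\Gamma\subset Z\times Z$ the closure of
the set of pairs of points lying on a member of $M'$. The fiber of
$\Gamma$ over a general point of $Z$ lies in a general fiber of $f|_Z$, so
$\dim\Gamma\leq 2\dim Z-\dim f(Z)$. Also $\dim M'\geq n-3-K\cdot\beta$,
see \cite[II.1--2]{Ko}. Hence, if the evaluation at two points is
generically finite onto $\Gamma$, then
\begin{equation}\label{count}
n-1-K\cdot\beta\ \leq\ \dim M'+2\ =\ \dim\Gamma\ \leq\ d(f).
\end{equation}
If it is not generically finite then, by bend and break,
\cite[II.5]{Ko}, the curves through a general pair in $\Gamma$ degenerate
to a reducible or nonreduced cycle of rational curves through the same
two points.

Suppose that no rational curve in the ray has smaller degree than
$\beta$. Then nothing can break, so (\ref{count}) holds for every
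component. Moreover every point of $M=\overline M_{0,0}(V,\beta)$ is a map
from $\PP^1$ which is birational onto its image, so $M$ is a projective
scheme. If $M$ has the expected dimension $n-3-K\cdot\beta$, then it is a
local complete intersection, its obstruction theory is its cotangent
complex, and its virtual class is its fundamental cycle, see \cite{BF}.
The two-point genus zero invariants of class $\beta$ are then the
coefficients of the class
\begin{equation}\label{GW}
\Gamma_\beta:=(ev_1\times ev_2)_*[\overline M_{0,2}(V,\beta)]^{vir}
=\sum_a\mu_ae_a[\Gamma_a]\ \in\ H_*(V\times V,\Q).
\end{equation}
Here $a$ runs over the components of $M$, the integer $\mu_a\geq1$ is the
multiplicity of the component, and $e_a\geq1$ is the degree of its
evaluation map onto $\Gamma_a$.

Assume now that $\lambda_X(L)\neq\lambda_Y(L)$. Let $V$ be the one of the
two manifolds with the smaller value, $V'$ the other one, and $f$ the
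contraction of $V$ defined by $L$. Perturbing $L+\lambda_V(L)K$ we find a
rational class $D$ which is the pull-back of an ample class from $\bar V$
and is ample on $V'$. So $D$ satisfies the Hard Lefschetz Theorem. If
$Z\subset V$ has dimension $z$ and $f(Z)$ has dimension $b$, then
$[Z]\in H^{2n-2z}(V,\Q)$ is nonzero and $D^{b+1}[Z]=0$. This forces
$b+1>2z-n$, and thus $d(f)\leq n$. Let $\beta$ be the class of a
contracted rational curve of minimal degree. By (\ref{count}) we get
$-K\cdot\beta=1$, and $M$ has the expected dimension. By (\ref{GW}) the
class $\Gamma_\beta$ is nonzero. Hence $V'$ also carries a stable map of
class $\beta$, which is impossible because $D\cdot\beta=0$. This proves
the first assertion.

From now on the contraction of $X$ is standard, with $P$, $k$, $s$,
$\gamma$ as in the definition, and $f:Y\ra\bar Y$ is the contraction
defined by $L$. As the two values of $\lambda$ agree and $L$ is general,
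the ray contracted by $f$ is spanned by $\gamma$. We choose a rational
class $D$ which is the pull-back of an ample class both from $\bar X$ and
from $\bar Y$. Since $\gamma$ is primitive, there is a line bundle $h$ on
$Y$ with $h\cdot\gamma=1$. Adding a multiple of $D$ we make $h$ ample.

We claim that
\begin{equation}\label{defect}
d(f)\leq 2k=n-1-K\cdot\gamma.
\end{equation}
The map $X\ra\bar X$ is an isomorphism away from one point, so the
Decomposition Theorem, \cite{BBD}, gives a splitting
$H^*(X,\Q)=IH^*(\bar X,\Q)\oplus W^*$ of $H^*(\bar X,\Q)$-modules, where $W$
is supported at that point. The space $W^i$ is a summand of $H^i(P,\Q)$
and it is dual to $W^{2n-i}$, so $W^i=0$ for $i<2s$. On $IH^*(\bar X,\Q)$
the class $D$ satisfies the Hard Lefschetz Theorem. Now let $Z\subset Y$
have dimension $z$ and image of dimension $b$. If $2z-b\leq n$ there is
nothing to prove, as $n\leq2k$. Otherwise $D^{2z-n}[Z]=0$, so $[Z]$ is a
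nonzero element of $W^{2n-2z}$, and $z\leq k$. This gives (\ref{defect}).

Since $\gamma$ is primitive, (\ref{count}) and (\ref{defect}) show that
$M=\overline M_{0,0}(Y,\gamma)$ has the expected dimension $2k-2$. On $X$
the curves of class $\gamma$ are the lines in $P$ and they are
unobstructed, so $\Gamma_\gamma=[P]\times[P]$. Therefore on $Y$ we have
$$\sum_a\mu_ae_a[\Gamma_a]=[P]\times[P].$$
The right-hand side is killed by the semiample class $D\times1$. So the
locus $Z_a$ of each component of $M$ is contracted to a point. By
(\ref{defect}) it has dimension at most $k$, and as $\dim\Gamma_a=2k$ we
get $\Gamma_a=Z_a\times Z_a$. Intersecting with $h^k\times h^k$ we obtain
$$\sum_a\mu_ae_a\,(h^k\cdot Z_a)^2=1.$$
Thus $M$ is irreducible and generically reduced, and its locus $Z$
satisfies $h^k\cdot Z=1$ and $[Z]=[P]$. Being a local complete
intersection, $M$ is reduced and Gorenstein.

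The exceptional locus of $f$ is equal to $Z$. Indeed, it is covered by
contracted rational curves, \cite{Ka2}. If some of them are not contained
in $Z$, choose among these one of minimal degree. Its class is $m\gamma$
with $m\geq2$. By minimality its deformations cannot break while passing
through a fixed point outside $Z$. So (\ref{count}) applies to them and
gives $n-1-mK\cdot\gamma\leq d(f)$, contrary to (\ref{defect}).

Two general points of the normalization of $Z$ are joined by a rational
curve of $h$-degree one, and such curves cannot break. By \cite{CMSB}, a
normal projective variety with an unsplit family of rational curves
joining two general points is a projective space, and the curves are
lines. So the normalization of $Z$ is a finite map $\nu:\PP^k\ra Y$ with
$\nu^*h=\cO(1)$. For $\alpha\in H^{2i}(Y,\Q)$, $i\leq k$, we have
$\alpha h^{k-i}\cdot[Z]=\alpha h^{k-i}\cdot[P]$. Hence $\nu^*$ coincides
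with the restriction $H^*(X,\Q)\ra H^*(P,\Q)$, and in particular
\begin{equation}\label{chern}
ch(\nu^*T_Y)=ch(T_X|_P).
\end{equation}

Next we show that $M$ is smooth. Let $G$ be the Grassmannian of lines in
$\PP^k$, with universal line $p:U\ra G$ and evaluation $e:U\ra\PP^k$.
Composition with $\nu$ defines a finite birational map $g:G\ra M$, which
is therefore the normalization of $M$. As the obstruction theory of $M$
is its cotangent complex,
$$g^*\omega_M^{-1}=\det Rp_*(e^*\nu^*T_Y)\otimes(\det p_*T_{U/G})^{-1}.$$
By Grothendieck--Riemann--Roch, and because ${\rm Pic}\,G=\Z$, this line
bundle depends only on $ch(\nu^*T_Y)$. The same formula on $X$, where the
space of curves is $G$ itself, gives $\omega_G^{-1}$. So (\ref{chern})
implies $g^*\omega_M\cong\omega_G$. On the other hand, duality for the
finite map $g$ gives $\omega_G\cong{\mathfrak c}\otimes g^*\omega_M$,
where ${\mathfrak c}\subset\cO_G$ is the conductor. The ideal
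$\mathfrak c$ is thus isomorphic to $\cO_G$, so it contains a nonzero
constant. Hence $g$ is an isomorphism.

Comparing the tangent spaces of $G$ and $M$ we see that, for every line
$\ell\subset\PP^k$, the map
$$d\nu:H^0(\ell,T_{\PP^k}|_\ell)\ra H^0(\ell,\nu^*T_Y|_\ell)$$
is bijective. The dimension $2k+1$ of these spaces equals
$\chi(\ell,\nu^*T_Y|_\ell)$, so $H^1(\ell,\nu^*T_Y|_\ell)=0$. Thus
$\nu^*T_Y|_\ell$ is the direct sum of a globally generated bundle $T'$ and
of copies of $\cO(-1)$. Since $T_{\PP^k}|_\ell$ is globally generated and
supplies all the sections, $d\nu$ maps it onto $T'$. So $d\nu$ has
constant rank along every line, hence on all of $\PP^k$. It follows that
$\nu$ is an immersion and that its normal bundle $N$ restricts to
$\cO(-1)^{\oplus s}$ on every line. A bundle on $\PP^k$ which is trivial
on all lines is trivial, \cite[I.3.2.1]{OSS}, so
$N\cong\cO(-1)^{\oplus s}$.

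To see that $\nu$ is injective, consider the set $\Sigma$ of pairs
$(u,v)$ with $u\neq v$ and $\nu(u)=\nu(v)$. It is closed in
$\PP^k\times\PP^k$, because $\nu$ is an immersion. Suppose that it
contains an irreducible curve $C$. For $(u,v)\in C$ let $I_v$ be the ideal
of the smooth analytic branch of $Z$ which is the image of a neighborhood
of $v$. The pull-back of $I_v$ to the germ $(\PP^k,u)$ is nonzero, because
$\nu$ is birational onto $Z$. Let $m\geq1$ be the minimum, over the points
of $C$, of its order of vanishing at $u$. Taking Taylor terms of degree
$m$ gives linear maps
$$N_v^\vee=I_v/{\mathfrak m}_{\nu(v)}I_v\ra
{\mathfrak m}_u^m/{\mathfrak m}_u^{m+1}.$$
On the normalization of $C$ they form a nonzero homomorphism
$pr_2^*N^\vee\ra pr_1^*S^m\Omega_{\PP^k}$. Both projections are finite on
$C$. So the source is a sum of line bundles of positive degree, while the
target embeds in a sum of line bundles of negative degree. This
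contradiction shows that $\Sigma$ is finite.

Every component of $\Sigma$ has dimension at least $2k-n=k-s$, so $\Sigma$
is empty if $k>s$. If $k=s$ we compute $[Z]^2$ by pulling back the
diagonal of $Y$ along $\nu\times\nu$. The diagonal of $\PP^k$ contributes
$c_k(N)=(-1)^k$, and each point of $\Sigma$ contributes a positive number.
As $[Z]^2=[P]^2=(-1)^k$, the set $\Sigma$ is empty again. So $\nu$ is an
embedding and $f$ is standard.

It remains to compare $X^+$ with $Y^+$. We use two reconstruction
theorems. By \cite{Fan}, the Gromov--Witten theory of the blow-up of a
projective manifold along a submanifold is determined by the theories of
the manifold and of the submanifold, the restriction map on cohomology,
and the Chern classes of the normal bundle. By \cite[Theorem 2]{MP}, the
theory of a projective manifold relative to a smooth divisor is
determined by the theories of the manifold and of the divisor and by the
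restriction map.

We have seen that $P\subset X$ and $Z\subset Y$ have the same restriction
maps and the same normal bundles. So the formulas for the cohomology and
the Chern classes of a blow-up, together with \cite{Fan}, extend the given
equivalence to an equivalence of $\tilde X$ and $\tilde Y$, which commutes
with restriction to $E=\PP^k\times\PP^{s-1}$. (For $s=1$ there is nothing
to extend.) By \cite{MP} the relative theories of $(\tilde X,E)$ and
$(\tilde Y,E)$ agree too. Now $H^*(X^+,\Q)$ is the subring of
$H^*(\tilde X,\Q)$ of classes whose restriction to $E$ comes from
$\PP^{s-1}$, and likewise for $Y^+$. This identifies the two rings,
together with their integrals, their lattices in degree two, the
restrictions to $\PP^{s-1}$ and the transforms of divisor classes. Chern
classes correspond, because $c(\tilde X)-c(X^+)$ and
$c(\tilde Y)-c(Y^+)$ are push-forwards of the same class on $E$.

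Finally, deformation to the normal cone of $\PP^{s-1}$ degenerates $X^+$
and $Y^+$ to $\tilde X\cup_ET$ and $\tilde Y\cup_ET$, where in both cases
$T$ is the projective completion of the bundle $\cO(-1)^{\oplus(k+1)}$ on
$\PP^{s-1}$. The degeneration formula, \cite{Li}, expresses the invariants
of $X^+$ and of $Y^+$ by the same sum of products of relative invariants
of the two pieces. Hence they agree, and Theorem \ref{Flip} is proved.

\medskip
The fibers of a smooth projective family over a connected base are
symplectically deformation equivalent: trivialize the family along a path
and restrict a relative K\"ahler form. So Theorem \ref{Main} contains the
solution of the rigidity problem in its original, algebraic form.

\begin{theorem}\label{Family}
Let $\cX\ra S$ be a smooth projective morphism to a connected variety,
all of whose fibers are Fano. If one fiber is isomorphic to some $\cN(x)$
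then every fiber is isomorphic to some $\cN(x')$. If one fiber is
isomorphic to $\cQ$ then so are all of them.
\end{theorem}

The argument does not cover Fano manifolds which are only homeomorphic to
$\cN(x)$ or $\cQ$, since it needs Gromov--Witten invariants. Nor does it
cover bundles of higher rank or curves of higher genus, where the
exceptional loci of the wall crossings are no longer contracted to points.

\end{document}
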